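\documentclass{amsart}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\zz}{\BZ/2}
\newcommand{\yc}{Y(\BC)}
\newcommand{\yr}{Y(\BR)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Algebraic cycles on real Enriques surfaces]
{Algebraic cycles on real Enriques surfaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangolte and van Hamel showed that, for a real Enriques surface $Y$,
the algebraic classes in $H_1(\yr,\zz)$ form the kernel of the first
Stiefel--Whitney class of $\yr$. We give a short proof using ordinary
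simplicial chains. A cycle in this kernel bounds a chain $c$ in $\yc$,
and it is homologous modulo $2$ to the real part of a divisor whose
class is that of $c$ minus its conjugate.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a complex Enriques surface, every integral $2$-cycle is homologous
to a divisor. The purpose of this note is to deduce directly from this
fact which $1$-cycles on the real part of a real Enriques surface are
homologous to algebraic curves.

Throughout, a \emph{surface over $\BR$} is a nonsingular, projective,
geometrically integral $\BR$-scheme $Y$ of dimension $2$. It is a
\emph{real Enriques surface} when $Y_\BC$ is an Enriques surface. We
write $\sigma$ for complex conjugation on $\yc$, whose fixed locus is
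$\yr$, and $w_1\in H^1(\yr,\zz)$ for the first Stiefel--Whitney class
of $\yr$. A \emph{curve} on $Y$ is an integral closed subscheme $C$ of
dimension $1$, possibly geometrically reducible, and a \emph{real
divisor} is an integral linear combination of curves. Each curve has a
fundamental class $[C(\BR)]\in H_1(\yr,\zz)$, which is zero if $C(\BR)$
is finite; see \cite{BoHa} or \cite[Ch.~11]{BCR}. These classes
generate the group $H_1^\alg(\yr,\zz)$ of \emph{algebraic} classes.

For real Enriques surfaces this group was determined by Mangolte and
van Hamel \cite{MvH}. They use equivariant Borel--Moore homology with
twisted integral coefficients, its spectral sequence and localization
to $\yr$, and Krasnov's equivariant cycle classes and characteristic
classes. They treat the orientable case through the two real K3-surfaces
covering $Y$, and the nonorientable case through a bound on the
codimension. Benoist and Wittenberg \cite[Th.~A(i)]{BW} later extended
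the result to all surfaces of geometric genus zero, and beyond. Their
proof also takes place in equivariant cohomology, and depends on a
duality theorem which combines Poincar\'e duality on $\yr$ with
Lefschetz duality on its complement.

\subsection{Main result}

We reprove the following theorem \cite[Th.~1.1]{MvH}.

\begin{theo}[Mangolte--van Hamel]\label{theo main}
For a real Enriques surface $Y$ with real points, the subspace
$H_1^\alg(\yr,\zz)$ is the whole of $H_1(\yr,\zz)$ when every
component of $\yr$ is orientable, and has codimension $1$ when some
component is nonorientable.
\end{theo}

We obtain it in the sharper form of \cite[Th.~4.4]{MvH}: the algebraic
classes are exactly those on which $w_1$ vanishes. See
Theorem~\ref{theo c alg}. The separate theorems of that paper on
Galois-Maximality and on the Brauer group are not discussed here.

The substance of the theorem is the existence of enough curves, and the
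argument for it is as follows. If $w_1$ vanishes on an integral
$1$-cycle $g$ of $\yr$, then $g=\partial c$ for a $2$-chain $c$ of
$\yc$. The cycle $c-\sigma c$ is anti-invariant, and is therefore
homologous to a real divisor. A few lines of computation with chains
(Lemma~\ref{lem chains}) show that the real part of this divisor is
homologous to $g$ modulo $2$. No equivariant homology or cohomology
enters, and there is no distinction between orientable and
nonorientable real parts. Beyond basic algebraic topology and algebraic
geometry, we use only the triangulation of semialgebraic sets and the
standard invariants of a complex Enriques surface.

The ingredients have precedents. When $H_1(\yc,\BZ)=0$, there is a
surjection from the anti-invariant classes of degree $2$ onto
$H^1(\yr,\zz)$ which is compatible with the classes of divisors; see
Mangolte \cite[Th.~2.4 and~2.5]{Man}, and compare
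\cite[Ch.~III]{Si}. It is a form of the Viro homomorphism, for which
see \cite{DeKha}. Lemma~\ref{lem chains} verifies, in the manner of
Smith theory, that this homomorphism is well defined on integral
anti-invariant cycles up to homology, even if $H_1(\yc,\BZ)$ has
torsion. Passing from $c$ to $c-\sigma c$ is a known way of producing
preimages under it, used for instance by Fu \cite[\S4]{Fu}.
Lemmas~\ref{lem descent}, \ref{lem bound} and~\ref{lem even} are known
as well, and we include their proofs. Our contribution is to observe
that these elementary arguments together yield the whole theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant and anti-invariant chains}\label{sec chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a finite simplicial complex with a simplicial involution
$\sigma$. Assume that $\sigma$ is \emph{regular}, meaning that a
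simplex which is mapped to itself is fixed pointwise. The fixed locus
$F$ is then a subcomplex. Chains have integral coefficients unless
we say otherwise.

The group $C_p(M)$ has a basis of oriented simplices consisting of the
$p$-simplices of $F$ and of pairs $s,\sigma s$. Comparing coefficients
in this basis gives, for any chain $x$,
\begin{align}
(1+\sigma)x=0 &\implies x=(1-\sigma)y
  &&\text{for some $y$},\label{eq anti}\\
(1-\sigma)x=0 &\implies x=(1+\sigma)y+b
  &&\text{for some $y$ and some chain $b$ of $F$}.\label{eq inv}
\end{align}
Let
\[
r\colon C_p(M)\to C_p(F,\zz)
\]
be the map which discards the simplices not contained in $F$ and
reduces the remaining coefficients modulo $2$. It need not commute with
$\partial$, but it satisfies $r\circ(1+\sigma)=0$.

\begin{lem}\label{lem chains}
Suppose that $M$ is a closed connected oriented $4$-manifold with
$H_3(M,\BZ)=0$, that $\sigma$ preserves the orientation, and that
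$\dim F<4$. If $z$ is a $2$-chain such that $(1-\sigma)z$ is a
boundary, then $r(\partial z)$ is a boundary in $C_*(F,\zz)$.
\end{lem}

\begin{proof}
Write $(1-\sigma)z=\partial w$. Then $(1+\sigma)w$ is a $3$-cycle, so
\[
(1+\sigma)w=\partial u
\]
for a $4$-chain $u$. In turn $(1-\sigma)u$ is a $4$-cycle. Being a
multiple of the fundamental cycle it is invariant, and since it is also
anti-invariant it is zero. As $F$ has no $4$-simplices, \eqref{eq inv}
gives $u=(1+\sigma)v$ for some $v$.

Now $(1+\sigma)(w-\partial v)=0$, so by \eqref{eq anti} we can write
$w-\partial v=(1-\sigma)t$. Taking boundaries, we get
$(1-\sigma)(z-\partial t)=0$. By \eqref{eq inv},
\[
z-\partial t=(1+\sigma)a+b
\]
with $b$ a $2$-chain of $F$. Hence
$\partial z=(1+\sigma)\partial a+\partial b$, and $r(\partial z)$ is
the reduction of $\partial b$ modulo $2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
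\section{The fundamental classes of a real divisor}\label{sec fund}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be a surface over $\BR$ and let $C_1,\dots,C_n$ be curves on
$Y$. A semialgebraic triangulation of $\yc$ will be called
\emph{adapted} to these curves if $\sigma$ is simplicial and regular
and each $C_i(\BC)$ is a subcomplex.

Such triangulations are obtained in the usual way from the quotient
$\yc/\sigma$. This quotient is a compact semialgebraic set: for a
projective embedding of $Y$ over $\BR$, the fibres of the map
$[x]\mapsto(\re(x_j\bar x_k)/\|x\|^2)_{j,k}$ are the orbits of
$\sigma$. A compact semialgebraic set has a semialgebraic triangulation
in which finitely many given closed semialgebraic subsets are
subcomplexes \cite[Th.~9.2.1]{BCR}. Apply this to $\yc/\sigma$ and the
images of $\yr$ and of the $C_i(\BC)$. The quotient map is one-to-one
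over $\yr$ and a double covering elsewhere, so the simplices lift to
$\yc$. After barycentric subdivision the lifts form an adapted
triangulation.

In an adapted triangulation, the class $[C_i(\BC)]\in H_2(\yc,\BZ)$ is
represented by the sum of the triangles of $C_i(\BC)$ with their complex
orientations, and $[C_i(\BR)]$ is represented by the sum modulo $2$ of
the edges of $C_i(\BR)$. For a real divisor $D$ we define $[D(\BC)]$
and $[D(\BR)]$ by linearity.

\begin{lem}\label{lem half}
Fix a triangulation adapted to $C_1,\dots,C_n$, and let
$D=\sum m_iC_i$. There is a $2$-chain $d$ such that $(1-\sigma)d$ is a
cycle representing $[D(\BC)]$ and $r(\partial d)$ is a cycle
representing $[D(\BR)]$.
\end{lem}

\begin{proof}
By linearity we may take $D$ to be a single curve $C$. Since
$\dim C(\BR)\le 1$, no triangle of $C(\BC)$ is fixed, so these triangles
fall into conjugate pairs. Let $d$ be the sum of one triangle from each
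pair, with its complex orientation. Conjugation reverses the complex
orientation of $C(\BC)$, so $(1-\sigma)d$ is the fundamental cycle of
$C(\BC)$.

An edge of $\yr$ which is not contained in $C(\BR)$ does not occur in
$\partial d$. An edge $e$ of $C(\BR)$ has a nonsingular point of
$C(\BC)$ in its interior, so it is a side of exactly two triangles of
$C(\BC)$. As $\sigma$ fixes $e$, these two triangles are conjugate, and
exactly one of them occurs in $d$. Thus $e$ has coefficient $\pm1$ in
$\partial d$, and $r(\partial d)$ is the sum of the edges of $C(\BR)$.
\end{proof}

The next lemma is classical; compare \cite[I.4]{Si}.

\begin{lem}\label{lem descent}
Suppose that $\yr\ne\emptyset$ and $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$. Then
every $\alpha\in H_2(\yc,\BZ)$ with $\sigma_*\alpha=-\alpha$ is equal to
$[D(\BC)]$ for some real divisor $D$.
\end{lem}

\begin{proof}
By the exponential sequence and Poincar\'e duality, the cycle map
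$\Pic(Y_\BC)\to H_2(\yc,\BZ)$ is an isomorphism. Choose $y\in\yr$ and a
divisor $E$ on $Y_\BC$ of class $\alpha$ whose support avoids $y$.
Denote Galois conjugation of divisors and rational functions by a bar.
The class of $\bar E$ is $-\sigma_*\alpha=\alpha$, so
$E-\bar E=\dv f$ for a rational function $f$, which we normalize by
$f(y)=1$. The function $f\bar f$ has no zeros or poles and takes the
value $1$ at $y$, so $f\bar f=1$. Then $h=1+f$ is nonzero and satisfies
$h=f\bar h$. It follows that $E-\dv h$ is equal to its conjugate. It is
therefore a real divisor, and its class is $\alpha$.
\end{proof}

\begin{prop}\label{prop double}
Let $Y$ be as in Lemma~\ref{lem descent}. If an integral $1$-cycle $g$
of $\yr$ is a boundary in $\yc$, then its class in $H_1(\yr,\zz)$ is
algebraic.
\end{prop}

\begin{proof}
The anti-invariant subgroup of $H_2(\yc,\BZ)$ is finitely generated, so
by Lemma~\ref{lem descent} it is generated by the classes of finitely
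many curves $C_1,\dots,C_n$. Fix a triangulation adapted to them. After
replacing $g$ by a cycle homologous to it in $\yr$, we may assume that
$g$ is simplicial, and write $g=\partial c$ for a simplicial $2$-chain
$c$ of $\yc$.

Since $\sigma g=g$, the chain $(1-\sigma)c$ is a cycle. It is
anti-invariant, so its class is $[D(\BC)]$ for some $D=\sum m_iC_i$.
Take $d$ as in Lemma~\ref{lem half}. Then $(1-\sigma)(c-d)$ is a
boundary.

Lemma~\ref{lem chains} applies to $M=\yc$ and $F=\yr$: conjugation
preserves the orientation of a complex surface, and
$H_3(\yc,\BZ)\simeq H^1(\yc,\BZ)=0$ because $H^1(Y,\cO_Y)=0$. It shows
that
\[
r(\partial(c-d))=(g\bmod 2)-r(\partial d)
\]
is a boundary in $\yr$. So the class of $g$ modulo $2$ is $[D(\BR)]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic cycles on Enriques surfaces}\label{sec enriques}
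%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $Y$ is a real Enriques surface with $\yr\neq\emptyset$, and
$K$ is its canonical bundle. We need the following properties of the
complex surface $Y_\BC$ (see \cite[VIII.15]{BPV}): the groups
$H^1(Y_\BC,\cO)$ and $H^2(Y_\BC,\cO)$ vanish, the bundle $K_\BC$ has
order exactly $2$ in $\Pic(Y_\BC)$, and $H_1(\yc,\BZ)=\zz$. In
particular, Proposition~\ref{prop double} applies to $Y$.

The first lemma restates the known fact that the K3-covering of $\yc$
restricts to the orientation covering of $\yr$; compare
\cite[\S3.2]{N-S} and \cite[\S4]{MvH}.

\begin{lem}\label{lem bound}
An integral $1$-cycle $g$ of $\yr$ is a boundary in $\yc$ if and only
if $\langle w_1,g\rangle=0$.
\end{lem}

\begin{proof}
The space
$H^0(Y,K^{\otimes2})\otimes\BC=H^0(Y_\BC,K_\BC^{\otimes2})$ is spanned
by a nowhere vanishing section $\theta$, which we may choose to be
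defined over $\BR$. Consider the double covering
\[
X=\{(y,\omega) : y\in\yc,\ \omega\in K_y,\ \omega^{\otimes2}=\theta(y)\}
\longrightarrow\yc .
\]
A continuous section of it would be holomorphic and would trivialize
$K_\BC$. So the covering is nontrivial, and since $H_1(\yc,\BZ)=\zz$,
its monodromy $\varepsilon\colon H_1(\yc,\BZ)\to\zz$ is an isomorphism.

Let $(y,\omega)\in X$ with $y\in\yr$. A basis $e_1,e_2$ of $T_y\yr$ is
also a complex basis of $T_y\yc$, and $\omega(e_1,e_2)^2$ is a nonzero
real number because $\theta$ is real. Thus $\omega(e_1,e_2)$ is nonzero
and either real or purely imaginary. In both cases
$\re\omega+\im\omega$ is a nonzero real $2$-form on $T_y\yr$, and so
defines an orientation. This orientation depends continuously on
$(y,\omega)$ and is reversed when $\omega$ is replaced by $-\omega$.
Hence the restriction of $X$ to $\yr$ is the orientation covering, and
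$\varepsilon(g)=\langle w_1,g\rangle$.
\end{proof}

The second lemma is an elementary version of the argument with the
canonical class in the proof of \cite[Prop.~4.2]{MvH}.

\begin{lem}\label{lem even}
Every curve $C$ on $Y$ satisfies $\langle w_1,[C(\BR)]\rangle=0$.
\end{lem}

\begin{proof}
Let $\nu\colon\tilde C\to C$ be the normalization. The set
$\tilde C(\BR)$ is a possibly empty union of circles, and
$[C(\BR)]=\nu_*[\tilde C(\BR)]$, because $\nu$ is an isomorphism outside
finitely many points. Choose a nonzero rational section $s$ of $\nu^*K$
defined over $\BR$. The real line bundle which $K$ induces on $\yr$ is
$\Lambda^2T^*\yr$, and its first Stiefel--Whitney class is $w_1$. So
$\langle w_1,[C(\BR)]\rangle$ is the parity of the number of points of
$\tilde C(\BR)$ at which $s$ changes sign, that is, the parity of the
sum of the orders of $s$ at the real points.

The sum of the orders of $s$ at all complex points is $0$, since
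$K_\BC^{\otimes2}$ is trivial. The nonreal points come in conjugate
pairs with equal orders. Hence the sum over the real points is even.
\end{proof}

\begin{theo}\label{theo c alg}
For a real Enriques surface $Y$ with real points,
\[
H_1^\alg(\yr,\zz)=
\{\gamma\in H_1(\yr,\zz) : \langle w_1,\gamma\rangle=0\}.
\]
\end{theo}

\begin{proof}
By Lemma~\ref{lem even}, $w_1$ vanishes on algebraic classes.
Conversely, suppose that $\langle w_1,\gamma\rangle=0$. Represent
$\gamma$ by a finite sum of loops in $\yr$, and orient them arbitrarily
to obtain an integral cycle $g$. By Lemma~\ref{lem bound}, $g$ is a
boundary in $\yc$. By Proposition~\ref{prop double}, $\gamma$ is
algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo main}]
The linear form $\langle w_1,\cdot\,\rangle$ on $H_1(\yr,\zz)$ is zero
if all components of $\yr$ are orientable, and nonzero otherwise. By
Theorem~\ref{theo c alg}, its kernel is $H_1^\alg(\yr,\zz)$.
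\end{proof}

\begin{thebibliography}{MvH}

\bibitem[BPV]{BPV}
W.~Barth, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces},
Ergeb. Math. Grenzgeb. (3) 4, Springer, 1984.

\bibitem[BW]{BW}
O.~Benoist and O.~Wittenberg,
\emph{On the integral Hodge conjecture for real varieties, I},
Invent. Math. \textbf{222} (2020), 1--77; arXiv:1801.00872.

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[BH]{BoHa}
A.~Borel and A.~Haefliger,
\emph{La classe d'homologie fondamentale d'un espace analytique},
Bull. Soc. Math. France \textbf{89} (1961), 461--513.

\bibitem[DK]{DeKha}
A.~Degtyarev and V.~Kharlamov,
\emph{Topological properties of real algebraic varieties: du c\^ot\'e
de chez Rokhlin},
Russian Math. Surveys \textbf{55} (2000), 735--814; arXiv:math/0004134.

\bibitem[Fu]{Fu}
L.~Fu,
\emph{Maximal real varieties from moduli constructions},
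arXiv:2303.03368.

\bibitem[Ma]{Man}
F.~Mangolte,
\emph{Cycles alg\'ebriques sur les surfaces K3 r\'eelles},
Math. Z. \textbf{225} (1997), 559--576; arXiv:alg-geom/9506016.

\bibitem[MvH]{MvH}
F.~Mangolte and J.~van Hamel,
\emph{Algebraic cycles and topology of real Enriques surfaces},
Compositio Math. \textbf{110} (1998), 215--237; arXiv:alg-geom/9606007.

\bibitem[NS]{N-S}
V.~V.~Nikulin and R.~Sujatha,
\emph{On Brauer groups of real Enriques surfaces},
J. Reine Angew. Math. \textbf{444} (1993), 115--154;
arXiv:alg-geom/9311010.

\bibitem[Si]{Si}
R.~Silhol,
\emph{Real algebraic surfaces},
Lecture Notes in Math. 1392, Springer, 1989.

\end{thebibliography}

\end{document}
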